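# Spectral resolution of Faddeev–Takhtajan operators with a general potential, in every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faddeev and Takhtajan diagonalized the operator $U+U^{-1}+V$, and Schrader and Shapiro extended their theorem to the $q$-Toda chain of any rank. We replace the hyperbolic potential in these problems by a general smooth function, restricted only at infinity. In every rank $n$ we prove that the resulting Hamiltonians commute strongly, and we construct explicit eigenfunctions that give a unitary transform. The joint spectrum is absolutely continuous of multiplicity $\binom{n+d}{n}$, where $d$ is determined by a count of sign changes.

## 1. Introduction

### Known results

After a Fourier transform and a rescaling, the operator of [FT] is
$$\phi(x)\mapsto\phi(x+i\pi)+2\cosh(2\beta x)\,\phi(x),\qquad \beta=b^2>0 .$$
The main theorem of [FT] says that Kashaev's eigenfunctions [Ka] define a unitary transform, and that the spectrum is $[2,\infty)$, simple and absolutely continuous.

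The strongest extension I know is due to Schrader and Shapiro [SS]. They proved unitarity in every rank for the $q$-Toda eigenfunctions of [KLS]. Parallel theorems hold for the ordinary Toda chain [Ko], the modular XXZ chain [DKM] and the hyperbolic Ruijsenaars system [BK]. Each of these works treats a particular integrable model, using identities for its special functions.

### The operators

Fix $n\ge1$ and $\beta>0$. Write $x'=(x_2,\dots,x_n)$ and
$$\Delta(x)=\prod_{j<k}(x_k-x_j),\qquad \mathsf{sh}(x)=\prod_{j<k}\sinh(x_k-x_j).$$
Let $\mathcal H$ be the space of symmetric functions in $L^2\big(\mathbb R^n,\frac1{n!}\mathsf{sh}(x)\,\mathsf{sh}(\beta x)\,dx\big)$. For a real function $f$ and $s\in\mathbb R$, consider
$$H_s=\sum_{j=1}^n\ \prod_{k\ne j}\frac{\cosh\beta(x_k-s)}{\sinh\beta(x_j-x_k)}\ \big(i^{n-1}e^{i\pi\partial_j}+f(x_j)\big).$$
Such families come from separation of variables, and their formal commutativity is known [ER, BT].

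Put $L=\prod_{k=1}^n\big(\frac d{dx}-(n+1-2k)\beta\big)$. We assume that $f\in C^\infty(\mathbb R)$ satisfies:

- **(A1)** $Lf$ does not change sign near $+\infty$ or near $-\infty$, and $\int_0^x\cosh^{n-1}(\beta a)\,Lf(a)\,da$ is bounded below.
- **(A2)** $\int\log(1+|f(x)|)\,e^{-2|x|}\,dx<\infty$.

Both conditions are translation invariant and restrict $f$ only at infinity. For example, (A1) holds if $x\,Lf(x)\ge0$ for large $|x|$.

Let $V_s$ be the multiplication part of $H_s$. A contour shift turns $\langle H_s\phi,\phi\rangle$ into
$$\langle V_s\phi,\phi\rangle+\frac1{(n-1)!}\int|\phi(x_1+\tfrac{i\pi}2,x')|^2\prod_{k\ge2}\big[\cosh(x_1-x_k)\cosh\beta(x_k-s)\big]\,\mathsf{sh}(x')\,\mathsf{sh}(\beta x')\,dx .$$
The domain of this form consists of those $\phi\in\mathcal H$ for which both terms are finite and $\phi(\cdot,x')$ lies, for a.e. $x'$, in the Smirnov class of the strip $0<\operatorname{Im}x_1<\pi/2$. The form is semibounded, closed and densely defined (§2). From now on $H_s$ is its self-adjoint operator.

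### The eigenfunctions

For $E=(E_0,\dots,E_{n-1})\in\mathbb R^n$ put
$$q_E(u)=\sum_kE_ku^k,\qquad p_E(x)=\cosh^{n-1}(\beta x)\,q_E(\tanh\beta x),\qquad \lambda_s(E)=i^{1-n}p_E\big(s+\tfrac{i\pi}{2\beta}\big).$$
The $\lambda_s$ are real linear forms that span the dual of $\mathbb R^n$, and $\lambda_0=E_{n-1}$.

For a.e. $E$, the function $f-p_E$ has finitely many zeros, all simple, and $e^{-2|x|}\log|f-p_E|$ is integrable (§2). The *nodes* $a_1<\dots<a_N$ of $E$ are:

- the zeros of $f-p_E$;
- the point $+\infty$, if $f-p_E<0$ near $+\infty$;
- the point $-\infty$, if it is needed to make $N\equiv n+1\pmod 2$.

Write $N=n+1+2d$ and $\alpha_i=\tanh a_i\in[-1,1]$.

For $0<\operatorname{Im}x<\pi$, the number $\sigma(x,\alpha)=\sinh x-\alpha\cosh x$ lies in the upper half-plane whenever $|\alpha|\le1$. Using principal square roots, define
$$D_h(x)=\exp\frac1{2\pi i}\int_{\mathbb R}\big(\coth(a-x)-\tanh a\big)\log|h(a)|\,da,\qquad Q_E(x)=\frac1{D_{f-p_E}(x)\prod_{i}\sqrt{\sigma(x,\alpha_i)}} .$$

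Let $\mathcal I(E)$ be the set of $I=\{i_1<\dots<i_n\}\subset\{1,\dots,N\}$ with $i_k\equiv k\pmod2$. It has $\binom{n+d}n$ elements if $d\ge0$ and is empty otherwise. For $I\in\mathcal I(E)$, let $P_I$ be the symmetric polynomial in $n$ variables, of degree at most $d$ in each, such that $P_I(\alpha_{I'})=\delta_{II'}$ for all $I'\in\mathcal I(E)$. It exists and is unique (§3). Put
$$\Psi_{E,I}(x)=\frac1{(2\pi)^n}\sqrt{\frac{\Delta(\alpha)}{\Delta(\alpha_{I^c})}}\ P_I(\tanh x_1,\dots,\tanh x_n)\prod_{j=1}^n\cosh^d(x_j)\,Q_E(x_j).$$

By the Plemelj formulas, $|D_h(x)|^2=|h(x)|$ and $D_h(x+i\pi)=D_h(x)/|h(x)|$ for real $x$. Also $|D_h(x+i\pi/2)|=1$. Hence the boundary values satisfy
$$Q_E(x+i\pi)=i^{-N}(f-p_E)(x)\,Q_E(x).\tag{1}$$
So $(i^{n-1}e^{i\pi\partial_j}+f(x_j))\Psi_{E,I}=p_E(x_j)\Psi_{E,I}$. By Lagrange interpolation, $\Psi_{E,I}$ is a formal eigenfunction of $H_s$ with eigenvalue $\lambda_s(E)$.

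### New results

Let $\mathcal T=\{x\in\mathbb C^n:\operatorname{Im}x_j>0,\ \sum_j\operatorname{Im}x_j<\pi/2\}$ and $\mathcal L=\int^\oplus_{\mathbb R^n}\mathbb C^{\mathcal I(E)}\,dE$.

**Theorem A.** Assume (A1) and (A2). There is a unitary operator $\mathcal F:\mathcal L\to\mathcal H$ such that, for $h$ of bounded support, $\mathcal Fh$ is the boundary value of
$$\int\sum_{I\in\mathcal I(E)}h_I(E)\,\Psi_{E,I}(x)\,dE,\qquad x\in\mathcal T .$$
For every $s$, the operator $\mathcal F^{-1}H_s\mathcal F$ is multiplication by $\lambda_s(E)$. Thus the $H_s$ commute strongly, and their joint spectral measure is absolutely continuous on $\mathbb R^n$. Its multiplicity at $E$ is $\binom{n+d(E)}n$ if $d(E)\ge0$, and zero otherwise.

In rank one the spectral type can be found with no regularity assumption, and (A2) is sharp.

**Theorem B.** Let $n=1$, and let $f$ be any real measurable function that is bounded below. If (A2) fails, the form domain is $\{0\}$. If (A2) holds, $e^{i\pi\partial}+f$ has purely absolutely continuous spectrum $[\operatorname{ess\,inf}f,\infty)$. Its multiplicity at a.e. $\lambda$ is the number of intervals making up $\{f<\lambda\}$ modulo null sets, and is infinite if there is no finite such decomposition.

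**Comparison with [FT] and [SS].** Take $f=\prod_{l=1}^{n+1}\sinh\beta(x-c_l)$ with real $c_l$. Then $d\le0$, with equality exactly when $f-p_E=\prod_l\sinh\beta(x-a_l)$ with real $a_l$ and $\sum a_l=\sum c_l$. On this set
$$\Psi_E(x)\overline{\Psi_E(y)}\,dE=\Big(\frac\beta{4\pi^2}\Big)^n\prod_{j,l}\gamma(x_j-a_l)\overline{\gamma(y_j-a_l)}\ \mathsf{sh}(a)\,\mathsf{sh}(\beta a)\,da_1\cdots da_n .$$
Here $\gamma(x)=1/\big(D_{\sinh\beta\cdot}(x)\sqrt{\sinh x}\big)$ is the quantum dilogarithm, up to an elementary factor and a change of argument. For $n=1$ this is the expansion of [FT]. For general $n$ it is the unitarity of the Mellin–Barnes step $\mathfrak{gl}_n\to\mathfrak{gl}_{n+1}$ of [KLS], whose iteration is the transform of [SS].

Theorem A also covers every $C_c^\infty$ perturbation of this $f$, of any size. It covers products of $n+1+2D$ such factors as well. When the $c_l$ are distinct, these have multiplicity $\binom{n+D}n$ near $E=0$. Theorem A does not contain the results of [DKM] or [BK], which concern other models.

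**Method.** In rank one the problem reduces to Rosenblum's theory of Toeplitz operators [Ro, SY], and the use of outer functions comes from there. The new ingredients in higher rank are a shuffle identity (§3) and an explicit resolvent kernel, proved by induction on $n$ (§5). Standard facts on Hardy and Smirnov classes can be found in [Du].

## 2. Normalization and the form domain

Put $u=\tanh\beta x$, and regard functions of $u$ also as functions of $x$. Write
$$f=\cosh^{n-1}(\beta x)\,F(u),\qquad g=F^{(n-1)}/(n-1)!,\qquad G_E=F-q_E .$$
Then $Lf=\beta^n\cosh^{-n-1}(\beta x)\,F^{(n)}(u)$, since both sides are monic operators of order $n$ in $f$ with the same kernel. So (A1) says that $g$ is bounded below on $(-1,1)$ and monotone near $\pm1$. The potential $V_0$ is the divided difference $F[u_1,\dots,u_n]$. It is an average of $g$, so $V_0\ge\inf g$.

Apply Sard's theorem and Fubini's theorem in the variable $E_0$. They show that for a.e. $E$ all zeros of $G_E$ are simple and $e^{-2|x|}\log|G_E|$ is integrable. An interval on which $g$ is monotone contains at most $n$ simple zeros, so there are finitely many in all. We consider only such $E$.

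Until §6 we take $s=0$ and multiply all functions by $\prod_jD_{\cosh^{n-1}\beta\cdot}(x_j)$. The measure of $\mathcal H$ becomes $\frac1{n!}\mathsf{sh}(x)\Delta(u)\,dx$, and $G_E$ replaces $f-p_E$ in $Q_E$ and in (1). The form becomes
$$\mathfrak h[\phi]=\int_\Gamma|\phi|^2\,W,\qquad\Gamma=\Gamma_0\cup\Gamma_1,$$
where
$$W=\tfrac1{n!}|\mathsf{sh}(x)\Delta(u)|\,F[u_1,\dots,u_n]\ \text{ on }\Gamma_0=\mathbb R^n,$$
$$W=\tfrac1{(n-1)!}|\mathsf{sh}(x)\Delta(u')|\ \text{ on }\Gamma_1=(\mathbb R+\tfrac{i\pi}2)\times\mathbb R^{n-1}.$$
Call its domain $\mathcal Q$. Replacing $F$ by $F-\zeta u^{n-1}$ replaces $\mathfrak h$ by $\mathfrak h-\zeta$.

A *test function* is a symmetric holomorphic function on $\{|\operatorname{Im}x_j|<4\}$ that decays there faster than every exponential. We write $x+i\delta$ for $(x_1+i\delta,\dots,x_n+i\delta)$.

**Lemma 1.** Suppose $\inf g>0$, and give $\mathcal Q$ the norm $\mathfrak h^{1/2}$.

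(a) $\mathcal Q$ is complete, and dense in $\mathcal H$.

(b) Each $\phi\in\mathcal Q$ extends holomorphically to $\mathcal T$, with $\Delta(x)\phi(x+i\delta)\to\Delta(x)\phi(x)$ in $L^2_{\rm loc}$ as $\delta\downarrow0$. Evaluation at points of $\mathcal T$ is locally uniformly bounded.

(c) If $F$ is a polynomial, the symmetric entire functions that decay superexponentially in every horizontal strip are dense in $\mathcal Q$.

*Proof.* (a) For a.e. $x'$, $\log W(\cdot,x')$ is integrable for the harmonic measure of the strip, by (A2). So the Smirnov functions of finite weighted norm form a closed space, namely an outer function times $H^2$. A Cauchy sequence in $\mathcal Q$ has a subsequence converging on a.e. slice, which gives completeness.

Since $|\Delta(u)F[u_1,\dots,u_n]|\le C\sum_j|F(u_j)|$, every test function multiplied by $\prod_jD_{1+|F|}(x_j)^{-1}$ lies in $\mathcal Q$. These products are dense in $\mathcal H$.

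(b) The antisymmetric function $\chi=e^{-\sum x_j^2}\Delta(x)\phi$ satisfies $|\chi|^2\le CW|\phi|^2$ on $\Gamma$. By the Paley–Wiener theorem and antisymmetry,
$$\Big\|\Big(1+\sum_je^{-\pi p_j/2}\Big)\hat\chi(p)\Big\|_{L^2}\le C\|\phi\|_{\mathcal Q}.$$
Fourier inversion extends $\chi$ to $\mathcal T$ with bounded evaluations. The extension is antisymmetric, hence divisible by $\Delta$.

(c) By dominated convergence $e^{-\varepsilon\sum x_j^2}\phi\to\phi$, so we may assume that $\phi$ has a Gaussian factor. The function $\log(W/|\Delta(x)|^2)$ is Lipschitz on $\Gamma_0$ and on $\Gamma_1$. Hence convolutions of $\Delta\phi$ with narrow Gaussians converge to $\Delta\phi$ in $L^2(\Gamma,W/|\Delta|^2)$. These convolutions are entire, antisymmetric and superexponentially decaying. Divide them by $\Delta$. ∎

## 3. A shuffle identity

Fix real numbers $\alpha_1<\dots<\alpha_N$, with $N=n+1+2d$ and $d\ge0$. Let $\mathcal P$ be the space of polynomials in $\alpha$ of degree at most $n$. For $n+1$ elements of $\mathcal P$, let $\det$ denote their determinant in the basis $1,\alpha,\dots,\alpha^n$.

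For $M=\{l_1<l_2<\cdots\}$ put $w_M(T,S)=T(\alpha_{l_1})S(\alpha_{l_2})T(\alpha_{l_3})\cdots$. For $U=(U_1,\dots,U_{n-1})$ and $T,S$ in $\mathcal P$, define
$$\kappa(U;T,S)=\sum_{|J|=n-1}\operatorname{sgn}(J)\,\det[U_k(\alpha_j)]_{j\in J}\,\big(w_{J^c}(T,S)-w_{J^c}(S,T)\big).$$
Here $\operatorname{sgn}(J)$ is the sign of the shuffle $(J,J^c)$. Let $A_I=\prod_{i\in I}(\alpha-\alpha_i)$.

**Lemma 2.** We have $\kappa(U;T,S)=\det(U,T,S)\,\mathcal B(T,S)$, where $\mathcal B$ is a polynomial of bidegree $(d,d)$. For $I,I'\in\mathcal I$,
$$\mathcal B(A_I,A_{I'})=\delta_{II'}\,\Delta(\alpha)/\Delta(\alpha_{I^c}).$$

*Proof.* Read a word of length $N$ as the product of its letters evaluated at $\alpha_1,\dots,\alpha_N$. Then $\kappa$ is the signed shuffle product of the letters $U_1,\dots,U_{n-1}$ with $(TS)^{d+1}-(ST)^{d+1}$. This product is associative, and alternating in the $U_k$.

Shuffle a letter $T$ into either word. The insertions immediately before and after an existing $T$ cancel. What remains is $(TS)^{d+1}T-T(ST)^{d+1}=0$. The same holds for $S$. So $\kappa$ vanishes whenever $U_1,\dots,U_{n-1},T,S$ are linearly dependent. The determinant is irreducible, so it divides $\kappa$. Counting degrees gives the first claim.

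Suppose $n\ge2$, $T=(\alpha-\alpha_i)\tilde T$ and $S=(\alpha-\alpha_i)\tilde S$. Take $U_1=1$, and take the other $U_k$ divisible by $\alpha-\alpha_i$. Only words with $U_1$ in position $i$ survive, so
$$\mathcal B(T,S)=\prod_{l\ne i}|\alpha_l-\alpha_i|\ \tilde{\mathcal B}(\tilde T,\tilde S).$$
Here $\tilde{\mathcal B}$ is the form of rank $n-1$ with the node $\alpha_i$ deleted. Deleting a common element of $I$ and $I'$ preserves the parity condition. Two cases therefore remain.

*Case 1: $n=1$ and $I=I'=\{i\}$ with $i$ odd.* For $T=\alpha-\alpha_i$ and monic $S$ we have $w(T,S)=0$, so $\mathcal B=w(S,T)/S(\alpha_i)$. As $S\to T$ this tends to $\prod_{l\ne i}|\alpha_l-\alpha_i|$, as required.

*Case 2: $I\cap I'=\emptyset$.* Then $A_I$ and $A_{I'}$ are linearly independent, so it suffices to show that every term of $\kappa(U;A_I,A_{I'})$ vanishes.

Suppose a term indexed by $J$ is nonzero. Let $j(l)$ be the number of elements of $J$ below $l$. Then $l-j(l)$ has one fixed parity on $I\setminus J$ and the opposite parity on $I'\setminus J$. For $l\in J$, increase $j(l)$ by one if necessary, so that this holds on all of $I$ and $I'$. The function $j$ is still nondecreasing, with values in $[0,n-1]$.

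List $I\cup I'$ as $l_1<\dots<l_{2n}$. An even number of these points precede $l_{2m-1}$. So $l_{2m-1}$ and $l_{2m}$ have opposite parities if they lie in the same set, and equal parities otherwise. In both cases $j(l_{2m})\ne j(l_{2m-1})$. Thus $j$ increases at least $n$ times, a contradiction. ∎

Regard $\mathcal B$ as a bilinear form on $\operatorname{Sym}^d\mathcal P$, which has dimension $\binom{n+d}n$. By Lemma 2, the vectors $A_I^{\otimes d}$ form an orthogonal basis. The dual basis, evaluated at $(\prod_j(\alpha-t_j))^{\otimes d}$, gives the polynomials $P_I(t)$. For $d=0$ we get $\mathcal B=\Delta(\alpha)$.

## 4. The Stieltjes transform of the spectral kernel

Fix $x,y\in\mathcal T$, and put $c_n=(2\pi)^{-2n}$ and $z=\sum_j(x_j-\bar y_j)$. Define
$$T(\alpha)=\prod_j\sigma(x_j,\alpha),\qquad S(\alpha)=\prod_j\sigma(\bar y_j,\alpha),\qquad Y_E=\prod_jQ_E(x_j)\overline{Q_E(y_j)} .$$
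Expanding $\mathcal B$ in its orthogonal basis gives, for $d\ge0$,
$$K_E(x,y):=\sum_I\Psi_{E,I}(x)\overline{\Psi_{E,I}(y)}=c_n\,Y_E\,\mathcal B(T,S).$$

Put
$$r(\alpha)=\prod_j\sqrt{\sigma(x_j,\alpha)}\ \overline{\sqrt{\sigma(y_j,\alpha)}},\qquad d\mu=\frac1{2\pi i}\sum_j\big(\coth(a-x_j)-\coth(a-\bar y_j)\big)\,da .$$
The function $r$ is continuous and nonzero on $[-1,1]$. With $\alpha=\tanh a$,
$$Y_E=\frac{e^{-\int\log|G_E|\,d\mu}}{\prod_ir(\alpha_i)},\qquad\frac Sr=\frac rT,\qquad d\log\frac Tr=i\pi\,d\mu.\tag{2}$$

The real part of $\mu$ is $\nu=\sum_j(\nu_{x_j}+\nu_{y_j})$, where
$$d\nu_{X+i\eta}=\frac1{2\pi}\,\frac{\sin2\eta\ da}{\cosh2(a-X)-\cos2\eta}$$
has mass $\frac12-\frac\eta\pi$. So $\nu$ is a positive measure of total mass $\theta\in(n-1,n)$. Set $M_E=e^{-\int\log|G_E|\,d\nu}$.

Choose $U_k=(1-\alpha^2)\alpha^{k-1}$. Then
$$\det[U_k(\alpha_j)]_{j\in J}=\rho(\alpha_J):=\Delta(\alpha_J)\prod_{j\in J}(1-\alpha_j^2).$$
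Evaluating $U,T,S$ at $-1$, $1$ and $n-1$ further points gives $\det(U,T,S)=-\sinh z$. Lemma 2 and (2) yield
$$K_E=\frac{c_n\,e^{-\int\log|G_E|\,d\mu}}{\sinh z}\sum_{|J|=n-1}\operatorname{sgn}(J)\,\frac{\rho(\alpha_J)}{\prod_{j\in J}r(\alpha_j)}\,\big(e^{i\pi\mu(\Omega_J)}-e^{-i\pi\mu(\Omega_J)}\big).\tag{3}$$
Here $\Omega_J=(a_{l_1},a_{l_2})\cup(a_{l_3},a_{l_4})\cup\cdots$ for $J^c=\{l_1<l_2<\cdots\}$. Only sets $J$ of finite nodes contribute. For $d<0$ both sides of (3) vanish.

**Lemma 3.** $\displaystyle\int_{\mathbb R^n}\frac{(1+N(E))^{n-1}M_E}{1+|E_{n-1}|}\,dE<\infty$.

*Proof.* We work in the variable $u$. Choose a compact interval $Z\subset(-1,1)$ such that $g$ is monotone on each side of $Z$ and $\varepsilon:=\nu(Z^c)<\theta-n+1$. At most $2n$ zeros of $G_E$ lie outside $Z$.

*Bounded $E$.* If $Z$ contains $km$ zeros, then one of $m$ equal subintervals contains $k$ of them. At its midpoint $|G_E|\le C_km^{-k}$. The set of such $E$ has measure $O(m^{1-k})$. Hence $N\in L^q_{\rm loc}$ for every $q<\infty$, and it suffices to show that $M\in L^p_{\rm loc}$ for some $p>1$.

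Choose $p>1$ with $p\theta<n$. Cut $(-1,1)$ at points $t_1<\dots<t_{n-1}$ into $n$ intervals of equal $\nu$-mass. Let $\nu^i$ be the normalized restrictions of $\nu$. By Jensen's inequality,
$$M_E^p\le\int\prod_i|G_E(u_i)|^{-p\theta/n}\,d\nu^i(u_i).$$
The affine map $E\mapsto(G_E(u_i))_i$ has Jacobian $\Delta(u)$, and it sends a fixed ball into a cube of bounded side. So the integral of $M^p$ over the ball is at most $C\int\Delta(u)^{-1}\prod d\nu^i$. This is finite, because
$$\Delta(u)^{-1}\le C\prod_i(t_i-u_i)^{-1/2}(u_{i+1}-t_i)^{-1/2}.$$

*Large $E$.* Let $j$ maximize $A^j|E_j|$, where $A$ is a large constant. Then $|q_E^{(j)}|\ge c|E|$ on $[-1,1]$, and so $|G_E^{(j)}|\ge c|E|/2$ on $Z$. Thus $N$ is bounded. The van der Corput sublevel estimate also gives $|\{u\in Z:|G_E|<t|E|\}|\le Ct^{1/n}$.

Use this on $Z$, and Jensen's inequality on $Z^c$:
$$M_E\le C|E|^{\varepsilon-\theta}\int_{Z^c}|G_E|^{-\varepsilon}\,d\nu .$$
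Since $\varepsilon<1$, the last integral has bounded mean over every unit cube of $E$. Summing over the cubes finishes the proof, because $\theta-\varepsilon>n-1$. ∎

### Integration along lines

Let $1\le m\le n$, and consider $G_E$ for $E\in\mathbb R^m$. Given $-1<v_1<\dots<v_{m-1}<1$ and $\lambda\in\mathbb R$, there is a unique $E$ with $E_{m-1}=\lambda$ and all $G_E(v_i)=0$. It satisfies
$$G_E(u)=(F_v(u)-\lambda)\prod_i(u-v_i),\qquad F_v(u):=F[v_1,\dots,v_{m-1},u].\tag{4}$$
Differentiating $q_E(v_i)=F(v_i)$ at fixed $\lambda$ gives
$$dE_0\cdots dE_{m-2}=\Delta(v)\prod_i|F_v(v_i)-\lambda|\ dv.\tag{5}$$
By the area formula, an integral over $E$ of a sum over $(m-1)$-element sets of zeros becomes an integral over $(v,\lambda)$.

Define
$$\Phi_v(\zeta)=\prod_i(F_v(v_i)-\zeta)\ \exp\Big(-\int\log(F_v-\zeta)\,d\mu\Big),\qquad\zeta\notin[\inf F_v,\infty).$$
For a.e. $\lambda$,
$$\Phi_v(\lambda\pm i0)=\prod_i(F_v(v_i)-\lambda)\ e^{-\int\log|F_v-\lambda|\,d\mu}\ e^{\pm i\pi\mu\{F_v<\lambda\}}.\tag{6}$$

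The function $\int\log|F_v-\zeta|\,d\nu$ is the Poisson integral of its boundary values, and $\arg(F_v-\zeta)$ is bounded. So $\Phi_v$ is in the Smirnov class of both half-planes. A Smirnov function with integrable boundary values lies in $H^1$. Applying this to $\Phi_v$ and to $\Phi_v/(\zeta\pm i)$ gives two facts.

- **(H1)** If $\Phi_v(\lambda\pm i0)\in L^1$, then $\int\Phi_v(\lambda\pm i0)\,d\lambda=0$.
- **(H2)** If $\Phi_v(\lambda\pm i0)/(1+|\lambda|)\in L^1$, then $\displaystyle\Phi_v(\zeta)=\frac1{2\pi i}\int\frac{\Phi_v(\lambda+i0)-\Phi_v(\lambda-i0)}{\lambda-\zeta}\,d\lambda$.

**Proposition 4.** If $E_{n-1}<\inf g$, then $N\le n-1$. For $\zeta<\inf g$,
$$\int_{\mathbb R^n}\frac{K_E(x,y)}{E_{n-1}-\zeta}\,dE=R_\zeta(x,y):=\frac{2\pi i\,c_n}{\sinh z}\int_\Xi\rho(\alpha)\,Y_{(\xi,\zeta)}\,d\xi .\tag{7}$$
Here $\Xi$ is the set of $\xi\in\mathbb R^{n-1}$ for which $G_{(\xi,\zeta)}$ has $n-1$ zeros. Both integrals converge absolutely.

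*Proof.* Take $m=n$, and let $v$ be the zeros indexed by a set $J$ in (3). By (4), the remaining nodes are exactly the endpoints of $\{F_v<\lambda\}$. Hence
$$\Omega_J=\{F_v<\lambda\},\qquad\operatorname{sgn}(J)=\operatorname{sgn}\prod_i(F_v(v_i)-\lambda).$$
If $N\ge n+1$, such a set $J$ of finite nodes exists and $\Omega_J\ne\emptyset$. Then $\lambda>\inf g$, which proves the first claim.

Put $b(v)=\rho(\alpha_J)\prod_{j\in J}r(\alpha_j)^{-1}\,e^{-\sum_i\int\log|u-v_i|\,d\mu}$. By (3), (5) and (6), the left side of (7) equals
$$\frac{c_n}{\sinh z}\int\Delta(v)\,b(v)\int\frac{\Phi_v(\lambda+i0)-\Phi_v(\lambda-i0)}{\lambda-\zeta}\,d\lambda\,dv .$$
By Lemma 3, $\Delta(v)b(v)\Phi_v(\lambda\pm i0)/(1+|\lambda|)$ is integrable in $(v,\lambda)$. So (H2) applies for a.e. $v$, and the inner integral is $2\pi i\,\Phi_v(\zeta)$. Now use (5) at $\lambda=\zeta$. ∎

## 5. The resolvent kernel

**Proposition 5.** For $\zeta<\inf g$, $R_\zeta$ is the reproducing kernel of $(\mathcal Q,\mathfrak h-\zeta)$.

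We may assume $\zeta=0<\inf g$. Write $R=R_0$, and write $\xi$ for $(\xi,0)$. In Steps 1–3, $F$ is a polynomial.

We need one elementary bound. For polynomials $P$ of bounded degree, and fixed $\operatorname{Im}w\in(0,\pi/2)$,
$$\int\log|P(\tanh\beta a)|\,d\nu_w(a)\ge\nu_w(\mathbb R)\log\|P\|-C(1+|w|).\tag{8}$$
To see this, factor $P$. For each $v\in\mathbb C$ there is an $a_0$ such that
$$|\tanh\beta a-v|\ge c\,(1+|v|)\,e^{-2\beta|a|}\min(1,|a-a_0|),$$
and (8) follows. Since $\deg F\ge n-1$, we have $\|G_\xi\|\ge c(1+|\xi|)$. So for fixed $y$ and fixed $\operatorname{Im}x$,
$$M_\xi\le Ce^{C|x|}(1+|\xi|)^{-\theta}.\tag{9}$$
This is integrable over $\mathbb R^{n-1}$.

### Step 1. A second formula for $R$

Put $\Lambda(U)=\int_{N(\xi)=n-1}\det[U_k(\alpha_i)]\,Y_\xi\,d\xi$. Then
$$R=-2\pi i\,c_n\,\Lambda(U)/\det(U,T,S)\tag{10}$$
for $U_k=(1-\alpha^2)\alpha^{k-1}$. We show that (10) also holds for $U_k=(1+\alpha)\,\sigma(\bar y_1,\alpha)\,\alpha^{k-1}$. For this choice, evaluation at $-1$, $\tanh\bar y_1$ and $n-1$ further points gives
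$$\det(U,T,S)=e^{\bar y_2+\dots+\bar y_n}\prod_j\sinh(\bar y_1-x_j)\ne0 .$$

There is nothing to prove for $n=1$. For $n\ge2$, the quotient in (10) depends only on the span of $U$. The two spans share an $(n-2)$-dimensional subspace of polynomials vanishing at $\pm1$. Let $U^0$ be a basis of it. It suffices to prove that
$$\Lambda(U^0,T)=\Lambda(U^0,S)=0.$$
Indeed, the functionals $\Lambda(U^0,\cdot)$ and $\det(U^0,\cdot,T,S)$ on $\mathcal P$ then vanish on the same hyperplane, so they are proportional.

Expand the determinant in $\Lambda(U^0,T)$ along the entries $T(\alpha_l)$. In each nonzero term the other $n-2$ nodes are finite. Use them as $v$ in (4), with $m=n-1$.

Now $F_v$ is strictly increasing, because $g>0$. So for a.e. $(v,\lambda)$ there is exactly one further node $a_l$, possibly infinite, and $\{F_v<\lambda\}=(-\infty,a_l)$. The sign of $\prod_i(F_v(v_i)-\lambda)$ is $(-1)^{l-1}$, which is the cofactor sign up to a constant. By (2),
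$$(T/r)(\alpha_l)=(T/r)(-1)\,e^{i\pi\mu\{F_v<\lambda\}}.$$
Thus $\Lambda(U^0,T)=\iint\tilde b(v)\,\Phi_v(\lambda+i0)\,d\lambda\,dv$ for some function $\tilde b$. The integral converges absolutely by (9), and it vanishes by (H1). For $S$ we get $\Phi_v(\lambda-i0)$ instead, with the same conclusion.

Therefore $R=\int_{N(\xi)=n-1}R^\xi\,d\xi$, where
$$R^\xi=-2\pi i\,c_n\,\Delta(-1,\alpha_1,\dots,\alpha_{n-1})\ e^{-\bar y_2-\dots-\bar y_n}\ \frac{\prod_i\sigma(\bar y_1,\alpha_i)}{\prod_j\sinh(\bar y_1-x_j)}\ Y_\xi .$$

### Step 2. The weak equation

For small $\delta>0$ define
$$[\phi,\Psi]_n=\frac1{n!}\int_{(\mathbb R+i\delta)^n}\phi\,\Psi\ \mathsf{sh}(x)\Delta(u)\,dx,\qquad \mathcal A_n=\sum_j\frac{i^{1-n}e^{-i\pi\partial_j}+F(u_j)}{\prod_{k\ne j}(u_j-u_k)} .$$
We prove by induction on $n$ that every test function $\phi$ satisfies
$$[\mathcal A_n\phi,R(\cdot,y)]_n=\phi(\bar y).\tag{11}$$

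Equation (1) continues $Q_E$ holomorphically to $0<\operatorname{Im}x\le\pi+\delta$. The points $a_i+i\pi$ are removable singularities, since $|D_{G_E}(x)|\asymp|x-a_i-i\pi|^{-1/2}$ there. The continuation grows at most exponentially as $\operatorname{Re}x\to\pm\infty$, since $\log|G_E(a)|=O(|a|)$.

Let $\Psi$ be $K_E(\cdot,y)$, or $R^\xi(\cdot,y)$ with $E=(\xi,0)$. In both cases $i^{n-1}\Psi(x_1+i\pi,x')=-G_E(x_1)\Psi(x)$. Use the identity $\sum_jq_E(u_j)/\prod_{k\ne j}(u_j-u_k)=E_{n-1}$, then symmetry, then the substitution $x_1\to x_1+i\pi$ in the shift term. The result is
$$[(\mathcal A_n-E_{n-1})\phi,\Psi]_n=\Big[1,\ 2\pi i\sum\operatorname*{Res}_{x_1}\ i^{n-1}\phi(x)\,\Psi(x_1+i\pi,x')\prod_{k\ge2}\sinh(x_1-x_k)\Big]_{n-1}.$$
The sum is over the poles in $\delta-\pi<\operatorname{Im}x_1<\delta$.

For $\Psi=K_E$ there are no poles, so
$$[(\mathcal A_n-E_{n-1})\phi,K_E(\cdot,y)]_n=0.\tag{12}$$

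For $\Psi=R^\xi$ the only pole is $x_1=\bar y_1$. The definitions give $D_h(\bar y_1+i\pi)\overline{D_h(y_1)}=1$, and hence
$$i^{n-1}\,Q_\xi(\bar y_1+i\pi)\,\overline{Q_\xi(y_1)}\,\prod_i\sigma(\bar y_1,\alpha_i)=1 .$$
So $2\pi i$ times the residue is
$$c_{n-1}\,\Delta(-1,\alpha_1,\dots,\alpha_{n-1})\ \phi(\bar y_1,x')\prod_{j\ge2}e^{-\bar y_j}Q_\xi(x_j)\overline{Q_\xi(y_j)} .\tag{13}$$
For $n=1$ this equals $\phi(\bar y)$, which proves (11).

For $n\ge2$, consider the problem of rank $n-1$ with the same $F$ and with spectral parameter $\xi$. Mark its objects by primes. The nodes of the two problems differ only in whether $-\infty$ is included.

Since $N\le n-1$, we have $d'\ge0$ exactly when $N=n-1$ and $\alpha_1\ne-1$. In that case $d'=0$, $\mathcal B'=\Delta(-1,\alpha_1,\dots,\alpha_{n-1})$ and $Q'_\xi=e^{-x/2}Q_\xi$. So (13) equals $\phi'(x')K'_\xi(x',y')$, where
$$\phi'(x')=\phi(\bar y_1,x')\prod_{j\ge2}e^{(x_j-\bar y_j)/2}$$
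is a test function.

Take $\zeta'<\inf g'$, where $g'$ denotes $F^{(n-2)}/(n-2)!$. Apply (12), Proposition 4 and the induction hypothesis, all in rank $n-1$:
$$[\mathcal A_n\phi,R]_n=\int[\phi',K'_\xi]_{n-1}\,d\xi=\int\frac{[(\mathcal A_{n-1}-\zeta')\phi',K'_\xi]_{n-1}}{\xi_{n-2}-\zeta'}\,d\xi=[(\mathcal A_{n-1}-\zeta')\phi',R'_{\zeta'}]_{n-1}=\phi'(\bar y')=\phi(\bar y).$$
The first interchange of integrals is justified by (9). For the second, (8) gives $|K'_\xi|\le Ce^{C|x'|}(1+|\xi|)^{-\theta'}$ with $\theta'>n-2$. This is integrable against $(1+|\xi_{n-2}|)^{-1}d\xi$. So (11) holds.

### Step 3. From the weak equation to the form domain

Put $\Theta_\delta(x)=R(x+i\delta,y)$, with $R$ given by the last integral in (7). We first show that, for small $\delta$, $|\Theta_\delta|^2W$ is bounded on $\Gamma$. Constants in this estimate may depend on $\delta$ and $y$.

For $\xi\in\Xi$ with zeros $a_i$, put $v_i=\tanh\beta a_i$ and
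$$t(X)=\beta\sum_i\big(|X|+|a_i|-|X-a_i|\big).$$
This function is nonnegative and uniformly Lipschitz, and $t(0)=0$. By (4),
$$\log|G_\xi(X)|=-t(X)+\sum_i\log\big(1-e^{-2\beta|X-a_i|}\big)+O(1).$$
So for $\delta\le\eta\le\pi-\delta$,
$$|D_{G_\xi}(X+i\eta)|^{-2}\le Ce^{(1-2\eta/\pi)t(X)},\qquad|\sigma(X+i\eta,\alpha_i)|\ge c\,e^{|X-a_i|-|a_i|}.\tag{14}$$
The set $\Xi$ is bounded. Hence $\Theta_\delta$ is holomorphic and exponentially bounded near $\overline{\mathcal T}$.

For $n$ real numbers $X_j$ and $n-1$ real numbers $a_i$,
$$\sum_{j<k}|X_j-X_k|+\sum_{i<l}|a_i-a_l|\le\sum_{i,j}|X_j-a_i|.\tag{15}$$
Indeed, the right side minus the left side is $\int_{\mathbb R}e(e-1)\ge0$, where the integer $e(\tau)$ is $\#\{X_j<\tau\}-\#\{a_i<\tau\}$.

Let $x\in\Gamma$ and $X=\operatorname{Re}x$. We have $\rho(\alpha)=\mathsf{sh}(a)\prod_i\cosh^{-n}a_i$, and similarly for $\rho(v)$. So (14) and (15) give
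$$\rho(\alpha)\,|\mathsf{sh}(x)|\le C\prod_{i,j}|\sigma(x_j+i\delta,\alpha_i)|\ \text{ on }\Gamma,\qquad\rho(v)\,|\Delta(u)|\le Ce^{-\sum_jt(X_j)}\ \text{ on }\Gamma_0 .$$
Applying (15) with $X_1$ replaced by $0$ gives $\rho(v)|\Delta(u')|\le Ce^{-\sum_{j\ge2}t(X_j)}$ on $\Gamma_1$. With (14), it follows that on all of $\Gamma$
$$W(x)\prod_j|Q_\xi(x_j+i\delta)|^2\le\frac C{\rho(\alpha)\rho(v)} .$$
By (5), $d\xi\le C\Delta(v)\,dv$. Therefore
$$|\Theta_\delta|\,W^{1/2}\le C\int\prod_i(1-v_i^2)^{-1/2}\,dv<\infty,$$
as claimed.

In (11), take $\phi(x)=\overline{\psi(\bar x+i\delta)}$, and move the contour of the shift term up by $i\pi/2$. This gives
$$\int_\Gamma\Theta_\delta\,\bar\psi\,(1+e_\delta)\,W=\overline{\psi(y+i\delta)} .\tag{16}$$
Here $1+e_\delta$ is the relative change in $W$ when each $u_j$ is replaced by $\tanh\beta(x_j+i\delta)$. We have $\sup|e_\delta|=O(\delta)$, for two reasons. The function $F[u_1,\dots,u_n]$ is a polynomial that is positive on $[-1,1]^n$. Also $u_k-u_j=\sinh\beta(x_k-x_j)/(\cosh\beta x_j\cosh\beta x_k)$.

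Let $\omega=\prod_j(\cosh\varepsilon x_j)^{-1}$, with $\varepsilon>0$ small. On $\Gamma$ we have $|\omega|\le2$ and $\arg\omega=O(\varepsilon)$. The bound just proved shows that $\omega\Theta_\delta\in\mathcal Q$. Approximate $\omega\Theta_\delta$ by the functions of Lemma 1(c), and multiply them by $\omega$. This shows that (16) holds for $\psi=\omega^2\Theta_\delta$.

Taking real parts and using Lemma 1(b),
$$\tfrac12\|\omega\Theta_\delta\|_{\mathcal Q}^2\le|(\omega^2\Theta_\delta)(y+i\delta)|\le C\|\omega\Theta_\delta\|_{\mathcal Q},$$
with $C$ independent of $\varepsilon$ and $\delta$. Letting $\varepsilon\to0$, we find that $\Theta_\delta\in\mathcal Q$, with norm bounded uniformly in $\delta$.

By Lemma 1(c), (16) now holds for all $\psi\in\mathcal Q$. Take for $\psi$ the vector $k_x$ that represents evaluation at $x\in\mathcal T$. Then
$$R(x+i\delta,y)=\overline{k_x(y+i\delta)}+O(\delta).$$
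Letting $\delta\to0$ gives $R(x,y)=k_y(x)$. This proves Proposition 5 for polynomial $F$.

### Step 4. General $F$

For each $m$, the function $\min(g,m)$ extends continuously to $[-1,1]$. So there are polynomials $g_m$ with $0<c\le g_m\uparrow g$ locally uniformly. Let $F_m$ satisfy $F_m^{(n-1)}=(n-1)!\,g_m$ and have the same derivatives of order less than $n-1$ at $0$ as $F$. Then $F_m\to F$ in $C^{n-1}_{\rm loc}$, $|F_m|\le|F|+C$, and $\mathfrak h_m\uparrow\mathfrak h$.

*The reproducing kernels converge.* The norms $\mathfrak h_m^{1/2}$ are mutually equivalent, and $\mathfrak h_m[k^m_y]$ is bounded. So every weak limit point $k$ of the vectors $k_y^m$ lies in $\mathcal Q$. For $\phi\in\mathcal Q$ and $j\le m$, the Cauchy–Schwarz inequality for $\mathfrak h_m-\mathfrak h_j$ gives
$$|\phi(y)-\mathfrak h_j(\phi,k^m_y)|\le C\,(\mathfrak h-\mathfrak h_j)[\phi]^{1/2}.$$
Let $m\to\infty$ and then $j\to\infty$. We get $k=k_y$. Hence $k^m_y(x)\to k_y(x)$.

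*The last integrals in (7) converge.* For $\xi\in\Xi_m$, formula (4) gives
$$1+|q_\xi|\le(1+|F_m-q_\xi|)(1+|F_m|)\le C\,(F_m)_v\,(1+|F|).$$
By (8) and (A2), the integrands are therefore at most $C(1+|\xi|)^{-\theta}$, uniformly in $m$.

Fix $\xi$ such that all zeros of $G_\xi$ are simple. If $\xi\in\Xi$, then $\xi\in\Xi_m$ for large $m$, and the zeros converge. Also $c\le(F_m)_v\le C_\xi(1+|F|)$, so the integrand converges. If $\xi\notin\Xi$, then along any subsequence with $\xi\in\Xi_m$ some zero leaves every compact set, so $\rho(\alpha)\to0$. Dominated convergence completes the proof of Proposition 5. ∎

## 6. Proofs of the theorems

**Proof of Theorem A.** Return to the original normalization, in which (3) holds with $f-p_E$ in place of $G_E$.

Formula (3) is invariant under a simultaneous translation of $x$, $y$, $f$ and $p_E$, because the factors $\cosh a_j$ cancel in $\rho(\alpha_J)/\prod r(\alpha_j)$. Translation also preserves $dE$, since the exponents $(n+1-2k)\beta$ sum to zero. Finally, translation by $s$ carries $H_s$ and $\lambda_s$ to $H_0$ and $\lambda_0$.

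So by Propositions 4 and 5, for every $s$ and all sufficiently negative $\zeta$, the form of $H_s-\zeta$ has reproducing kernel
$$k^\zeta_y(x)=\int\frac{K_E(x,y)}{\lambda_s(E)-\zeta}\,dE .$$

Fix $s$ and one such $\zeta_0$. Put
$$e_y=(H_s-\zeta_0)^{1/2}k_y^{\zeta_0}\in\mathcal H,\qquad\hat e_y=\Big((\lambda_s-\zeta_0)^{-1/2}\,\overline{\Psi_{E,I}(y)}\Big)_I\in\mathcal L .$$
By Lemma 1(b), the $e_y$ span a dense subspace of $\mathcal H$. We have $k_y^\zeta=\varphi(H_s)k_y^{\zeta_0}$ for $\varphi(t)=(t-\zeta_0)/(t-\zeta)$. Hence
$$\langle\varphi(H_s)e_y,e_x\rangle=\langle\varphi(\lambda_s)\hat e_y,\hat e_x\rangle$$
for these functions $\varphi$. By uniqueness of Stieltjes transforms, the identity holds for all bounded Borel $\varphi$.

So there is an isometry $\mathcal U_s:\mathcal H\to\mathcal L$ with $\mathcal U_se_y=\hat e_y$ and $\mathcal U_s\varphi(H_s)=\varphi(\lambda_s)\mathcal U_s$. If $h\in\mathcal L$ has bounded support, then $\mathcal U_s^*h\in\operatorname{Dom}H_s$, and
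$$(\mathcal U_s^*h)(y)=\big\langle(\lambda_s-\zeta_0)^{1/2}h,\hat e_y\big\rangle=\int\sum_Ih_I(E)\,\Psi_{E,I}(y)\,dE .$$
The right side does not involve $s$. Hence $\mathcal F=\mathcal U_s^*$ is independent of $s$. It remains to show that $\mathcal F$ is injective.

The kernel of $\mathcal F$ is invariant under all bounded functions of all the $\lambda_s$. So it is invariant under multiplication by $L^\infty(\mathbb R^n)$. If $\mathcal Fh=0$, then $\mathcal F(1_Bh)=0$ for every bounded Borel set $B$. Thus, for a.e. $E$, the sum $\sum_Ih_I(E)\Psi_{E,I}$ vanishes on a countable dense subset of $\mathcal T$, and so vanishes identically. The $P_I$ are linearly independent, so $h=0$. ∎

**Proof of Theorem B.** Choose $c$ with $f+c\ge1$. The harmonic measure of the strip has density comparable to $e^{-2|x|}$. If $\phi\ne0$ lies in the form domain, then $\log|\phi|$ and $\log^+\big((f+c)|\phi|^2\big)$ are both integrable for this measure. This implies (A2).

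Now assume (A2). The form is closed and densely defined, as in Lemma 1(a). Let $H$ be its operator.

A conformal map and multiplication by an outer function identify the form domain, normed by the form of $H+c$, with the Hardy space $H^2$ of the disc. Under this identification, $\|\phi\|^2_{L^2(\mathbb R)}$ becomes the form of a Toeplitz operator $T_w$. Its symbol $w$ equals $1/(f+c)$ on the image of $\mathbb R$, and $0$ on the complementary arc. Hence $(H+c)^{-1}$ is unitarily equivalent to $T_w$.

We use the following theorem of Rosenblum and Ismagilov [Ro, Is]; see also [SY]. For a bounded, real, nonconstant symbol $w$, the operator $T_w$ is absolutely continuous, with spectrum $[\operatorname{ess\,inf}w,\operatorname{ess\,sup}w]$. Its multiplicity at a.e. point $t$ of the spectrum is the number of arcs making up $\{w>t\}$ modulo null sets, and is infinite if there is no finite such decomposition.

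Taking $t=1/(\lambda+c)$ proves the theorem. ∎

## References

- [BK] N. Belousov, S. Khoroshkin, *Ruijsenaars spectral transform*, arXiv:2411.19659.
- [BT] O. Babelon, M. Talon, *Riemann surfaces, separation of variables and classical and quantum integrability*, Phys. Lett. A 312 (2003).
- [DKM] S. Derkachov, K. Kozlowski, A. Manashov, *On the separation of variables for the modular XXZ magnet and the lattice Sinh-Gordon models*, arXiv:1806.04487.
- [Du] P. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
- [ER] B. Enriquez, V. Rubtsov, *Commuting families in skew fields and quantization of Beauville's fibration*, Duke Math. J. 119 (2003).
- [FT] L. Faddeev, L. Takhtajan, *On the spectral theory of one functional-difference operator from conformal field theory*, arXiv preprint, August 2014.
- [Is] R. Ismagilov, *On the spectrum of Toeplitz matrices*, Soviet Math. Dokl. 4 (1963).
- [Ka] R. Kashaev, *The quantum dilogarithm and Dehn twists in quantum Teichmüller theory*, NATO Sci. Ser. II 35 (2001), 211–221.
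- [KLS] S. Kharchev, D. Lebedev, M. Semenov-Tian-Shansky, *Unitary representations of $U_q(\mathfrak{sl}(2,\mathbb R))$, the modular double and the multiparticle $q$-deformed Toda chain*, Comm. Math. Phys. 225 (2002).
- [Ko] K. Kozlowski, *Unitarity of the SoV transform for the Toda chain*, arXiv:1306.4967.
- [Ro] M. Rosenblum, *A concrete spectral theory for self-adjoint Toeplitz operators*, Amer. J. Math. 87 (1965).
- [SS] G. Schrader, A. Shapiro, *On $b$-Whittaker functions*, arXiv:1806.00747.
- [SY] A. Sobolev, D. Yafaev, *On spectral analysis of self-adjoint Toeplitz operators*, J. Operator Theory 84 (2020), 453–485.
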